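# A short proof of the open crepant resolution theorem for $A_n$ singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brini, Cavalieri and Ross proved that the open Gromov–Witten theories of $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb C$ and of its crepant resolution agree in all genera, through a linear map built from Chern characters. We give a short proof of the full theorem. In genus zero we evaluate one integral in two ways, each time by Euler's Beta integral. Higher genus follows from a dimension count and an induction over the boundary of $\overline M_{g,\ell}$.

## 1. Introduction

The Main Theorem of [BCR] makes three assertions for every Aganagic–Vafa brane on $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb C$:

- the disk potentials of the orbifold and of its resolution correspond under a linear map $\mathbb O$ (the OCRC);
- $\mathbb O$ is given by a $K$-theoretic formula (their Conjecture 3.5);
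- the same map identifies the potentials for all genera and all numbers of boundary components (the quantum OCRC).

### Previous work

The proof in [BCR] starts from the isomorphism of quantum cohomologies of Coates–Corti–Iritani–Tseng [CCIT]. It builds a mirror Frobenius structure on a Hurwitz space, derives connection formulas for Lauricella functions, and multiplies out the connection matrices. In higher genus it applies the Givental–Teleman theorem. It then matches two $R$-matrices using orbifold quantum Riemann–Roch, steepest descent and an analysis of Stokes walls. I know of no other complete proof. Brini and Ma [BM] recently followed the same strategy in type $D$.

Parts of the picture are known by other methods.

- Coates–Iritani–Jiang [CIJ] prove the closed genus-zero statement for toric wall-crossings by Mellin–Barnes integrals.
- Yu [Yu] compares disk invariants of toric Calabi–Yau 3-orbifolds.
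- All-genus open mirror symmetry is proved in [FLZ, MB]. The paper [MB] defers the all-genus crepant transformation statement to forthcoming work.
- For type $A$ surfaces, Zhou [Zh] compares stationary reduced invariants in all genera.
- Hu [Hu] deduces the all-genus ancestor correspondence for these surfaces from genus zero, using an argument of Faber–Shadrin–Zvonkine [FSZ]. He leaves descendants aside.

### What is new

The theorem is that of [BCR]. The proof is new in two respects.

1. **Genus zero (§3).** The central charges of corresponding line bundles on the two sides are shown to be the same convergent integral. This gives the $K$-theoretic formula directly, with no connection formula or matrix computation. The isomorphism of quantum cohomologies is a consequence instead of an input. The integrand is that of [BCR], taken on a different contour. The idea that the positive real cycle computes the central charge of the structure sheaf is taken from [Ir].

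2. **Higher genus (§4).** We run Hu's reduction for all tautological classes, including Hodge classes. Together with §3, this reaches the threefold and its descendants, and so replaces the whole $R$-matrix argument. The idea of the reduction is due to [FSZ, Hu]. We prove the version we need.

No case of the crepant resolution conjecture, and no result of [BCR], is assumed. The inputs are listed in §2.3.

## 2. Statement and inputs

### 2.1 Geometry

Put $N=n+1$, $\omega=e^{2\pi\mathrm i/N}$ and $\omega^{1/2}=e^{\pi \mathrm i/N}$. Let $X=[\mathbb C^2/\mathbb Z_N]$, and let $Y$ be the minimal resolution of its coarse space. The equivariant parameters $\alpha_1,\alpha_2$ are independent, and we write
$$h=\alpha_1+\alpha_2,\qquad a=\alpha_1/z,\qquad b=\alpha_2/z,\qquad c=a+b,\qquad \mu_j=ja-(N-j)b .$$
For $Z=X,Y$, let $H_Z$ be the equivariant Chen–Ruan cohomology over $\mathbb C(\alpha_1,\alpha_2)$, with pairing $(\ ,\ )$. A superscript $*$ denotes the adjoint. A bar over a function of $z$ denotes the substitution $z\mapsto -z$.

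**The orbifold.** Let $\mathcal O_k$ be the line bundle with character $\omega^k$. Then $T_X=\mathcal O_{-1}\oplus\mathcal O_1$, with torus weights $-\alpha_1,-\alpha_2$. The sectors give a basis $\mathbf 1_0=\mathbf 1,\mathbf 1_1,\dots,\mathbf 1_n$. On sector $k$, the ages of the two summands are the fractional parts $\langle -k/N\rangle$ and $\langle k/N\rangle$. Their sum $\operatorname{age}(k)$ is $0$ or $1$. The nonzero pairings are
$$(\mathbf 1,\mathbf 1)=\frac1{N\alpha_1\alpha_2},\qquad(\mathbf 1_k,\mathbf 1_{N-k})=\frac1N .$$

**The resolution.** The fixed points are $p_1,\dots,p_N$, and the tangent weights at $p_r$ are $z\mu_{r-1}$ and $-z\mu_r$. Let $P_r$ be the idempotent supported at $p_r$. The exceptional curve $C_j$ joins $p_j$ to $p_{j+1}$. The divisor class $\phi_j$ dual to $C_j$ restricts to $(N-j)\alpha_2$ at $p_r$ for $r\le j$, and to $j\alpha_1$ for $r>j$.

Set $\phi_0=\phi_N=0$ and $\epsilon_l=\phi_l-\phi_{l-1}$ for $1\le l\le N$. Then $\sum_l\epsilon_l=0$, and
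$$\epsilon_l|_{p_r}=\alpha_1\quad(l<r),\qquad \epsilon_l|_{p_r}=-\alpha_2\quad(l>r).\tag{1}$$
Localization gives $[C_j]=\epsilon_{j+1}-\epsilon_j$ and
$$(\mathbf 1,\mathbf 1)=\frac1{N\alpha_1\alpha_2},\qquad(\mathbf 1,\epsilon_l)=0,\qquad(\epsilon_l,\epsilon_m)=\frac1N-\delta_{lm}.$$
We write $t=t_0\mathbf 1+\sum_{j=1}^n t_j\phi_j$ and $q_j=e^{t_j}$. On both surfaces $c_1(T_Z)=-h$.

**The change of variables.** This is $t=t^\circ+Ax$ for $x\in H_X$, where
$$t^\circ=\frac{2\pi\mathrm i}N\sum_{j=1}^n\phi_j,\qquad A\mathbf 1=\mathbf 1,\qquad A\mathbf 1_k=\frac1N\sum_{l=1}^N\omega^{-k(l-1/2)}\epsilon_l\quad(k\neq0).$$
By orthogonality of characters, $A$ is an isometry.

**Gamma classes and Chern characters.** Define diagonal operators
$$\Gamma_X\mathbf 1_k=z^{-\operatorname{age}(k)}\,\Gamma\big(1-\langle-\tfrac kN\rangle-a\big)\,\Gamma\big(1-\langle\tfrac kN\rangle-b\big)\,\mathbf 1_k,\qquad \Gamma_YP_r=\Gamma(1+\mu_{r-1})\Gamma(1-\mu_r)P_r .$$
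The grade restriction window of [BCR] matches $\mathcal O_{-j}$ with $\mathcal O(\phi_j)$ for $0\le j\le n$. The homogenized Chern characters of these bundles are
$$\mathrm{ch}^X_j=\sum_k\omega^{jk}\mathbf 1_k,\qquad \mathrm{ch}^Y_j=e^{2\pi\mathrm i\phi_j/z}.$$
The $\mathrm{ch}_j^X$ form a basis. Define linear maps $\mathsf M$ and $\mathbb U$ by
$$\mathsf M\,\mathrm{ch}_j^X=\mathrm{ch}_j^Y,\qquad \mathbb U=\Gamma_Y\,\mathsf M\,\Gamma_X^{-1}.$$
Thus $\mathbb U\Psi^X_j=\Psi_j^Y$, where $\Psi^Z_j=\Gamma_Z\,\mathrm{ch}_j^Z$. After expansion at $z=\infty$, these operators act on the Givental spaces $H_Z((z^{-1}))$.

### 2.2 The theorem

Let $\mathcal Z=Z\times\mathbb C$, with weight $h$ on the last factor. This defines Calabi–Yau threefolds $\mathcal X$ and $\mathcal Y$. The state space of $\mathcal Z$ is $H_Z$, its pairing is $h^{-1}(\ ,\ )$, and its Gamma class is $\Gamma_{\mathcal Z}=\Gamma(1+c)\Gamma_Z$.

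Let $\gamma$ run over the basis $\{\mathbf 1_k\}$ or $\{P_r\}$, and let $\gamma^\vee$ be the dual basis for the threefold pairing. For $g\ge0$ and $\ell\ge1$ put
$$J^{\mathcal Z}_{g,\ell}(\tau)=\sum_{\gamma_1,\dots,\gamma_\ell}\Big\langle\!\!\Big\langle\frac{\gamma_1}{z_1-\psi_1},\dots,\frac{\gamma_\ell}{z_\ell-\psi_\ell}\Big\rangle\!\!\Big\rangle^{\mathcal Z}_g(\tau)\;\gamma_1^\vee\otimes\dots\otimes\gamma_\ell^\vee .$$
Double brackets sum over all degrees and over $m\geq 0$ extra insertions of $\tau$, with weight $1/m!$. We include the usual unstable terms: $z\mathbf 1+\tau$ for $(g,\ell)=(0,1)$, and $\sum\gamma\otimes\gamma^\vee/(z_1+z_2)$ for $(0,2)$. The series $J^Z=J^{\mathcal Z}_{0,1}$ is the $J$-function of both $\mathcal Z$ and $Z$.

For an operator $B(z)$, write $B^{\otimes\ell}=B(z_1)\otimes\dots\otimes B(z_\ell)$.

**Theorem 1.** *We have $\mathbb U=A+O(z^{-1})$ and $\overline{\mathbb U}^{\,*}\mathbb U=\mathrm{id}$. For all $g\ge0$ and $\ell\ge1$,*
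$$J^{\mathcal Y}_{g,\ell}(t^\circ+Ax)=\mathbb U^{\otimes\ell}J^{\mathcal X}_{g,\ell}(x).$$

Precisely, each coefficient of $J^{\mathcal Y}_{g,\ell}$ in the $z_i$ converges on
$$\mathcal R=\{\operatorname{Re}t_j<0,\ 1\le j\le n\}$$
and extends holomorphically to a neighbourhood of $t^\circ\in\partial\mathcal R$. The equality is one of Taylor series in $x$. This is analytic continuation along the path $q_j=\sigma\omega$, $0<\sigma\le1$.

We now recall the open potentials of [BCR, §3]. An Aganagic–Vafa brane meets an invariant axis through a fixed point $p$, with stabilizer $G_p$. Order the tangent weights $w_1,w_2,w_3$ at $p$ so that the axis comes first. The order of the other two is the orientation. For a basis vector $\gamma$ supported at $p$, let $f_\gamma$ be the age of the third direction on its sector, and set
$$\Theta_{\mathcal Z}\gamma=\frac{\pi}{w_1|G_p|}\cdot\frac{\gamma^\vee}{\sin\pi(f_\gamma-w_3/z)} .$$
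Set $\Theta_{\mathcal Z}\gamma=0$ at fixed points with no brane. The *disk tensor* and the *winding neutral potentials* are
$$\mathcal D_{\mathcal Z}=\Theta_{\mathcal Z}\Gamma_{\mathcal Z}^{-1},\qquad \mathbb F^{g,\ell}_{\mathcal Z}=\mathcal D_{\mathcal Z}^{\otimes\ell}J^{\mathcal Z}_{g,\ell}.$$

A brane on the first or second axis of $\mathcal X$ transforms to one brane on $\mathcal Y$, at $p_N$ or $p_1$ respectively. A brane on the third axis transforms to $N$ branes, one at each $p_r$. In every case $\Theta_{\mathcal X}$ is invertible.

**Theorem 2 (Main Theorem of [BCR]).** *Take any Aganagic–Vafa brane on $\mathcal X$ and its transform on $\mathcal Y$. The map $\mathbb O=\mathcal D_{\mathcal Y}\mathbb U\mathcal D_{\mathcal X}^{-1}$ satisfies*
$$\mathbb O=\Theta_{\mathcal Y}\,\mathsf M\,\Theta_{\mathcal X}^{-1},\qquad\qquad \mathbb F_{\mathcal Y}^{g,\ell}(t^\circ+Ax)=\mathbb O^{\otimes\ell}\,\mathbb F^{g,\ell}_{\mathcal X}(x)\quad(g\ge0,\ \ell\ge1).$$

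The first formula is Conjecture 3.5 of [BCR]. The second is the quantum OCRC. Its case $(g,\ell)=(0,1)$ is the OCRC, with scalar factors $\mathfrak h_{\mathcal X}=\mathfrak h_{\mathcal Y}=1$.

*Proof, given Theorem 1.* The Gamma classes cancel in $\mathcal D_{\mathcal Y}\mathbb U\mathcal D_{\mathcal X}^{-1}$, which gives the first formula. For the second, apply $\mathcal D_{\mathcal Y}^{\otimes \ell}$ to Theorem 1. ∎

**Conventions.** Three displays in the arXiv text of [BCR] need care.

- Their path is printed with endpoint $\omega^{-j}$. This is the value of $q_j\cdots q_n$. Their change of variables has $q_j=\omega$, as here.
- Our $\Gamma_X$ follows their general definition of the Gamma class. The display in their §4.1 interchanges $k$ and $N-k$.
- They define $\Theta$ without the constant $\pi/(w_1|G_p|)$. These constants cancel in $\mathbb O$ for the first two axes. For the third axis they contribute a factor $N$, which is present in the matrix $\mathbb O$ computed in their §4.2.

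### 2.3 Inputs

**(A) Formal properties** [AGV, KM, Gi]. We use the splitting axiom and the following standard identities. Put $S_Z(\tau,z)v=\partial_vJ^Z$, so that $S_Z=\mathrm{id}+O(z^{-1})$. Let $\star$ be the quantum product. Then
$$z\partial_{\mathbf 1}J=J,\qquad z\partial_v\partial_wJ=\partial_{v\star w}J,\qquad \overline S^{\,*}S=\mathrm{id}.\tag{2}$$
The divisor equation gives
$$J^Y=z\,e^{t/z}\big(\mathbf 1+O(q)\big),\tag{3}$$
where the last factor is a power series in $q$. Finally,
$$J_{0,2}=\frac{S^{\otimes2}\sum\gamma\otimes\gamma^\vee}{z_1+z_2},\qquad J_{g,\ell}=S^{\otimes\ell}J^{\rm anc}_{g,\ell}\quad(2g-2+\ell>0).\tag{4}$$
Here $J^{\rm anc}_{g,\ell}$ is defined like $J_{g,\ell}$, but with the classes $\psi_i$ pulled back from $\overline M_{g,\ell}$.

**(B) Invariants of the surface $Y$** [BG, Ma]. Let $\beta\ne0$. The unpointed genus-zero invariant is $-h/d^3$ if $\beta=d(C_l+\dots+C_{m-1})$ with $l<m$, and is $0$ otherwise. In every genus the non-equivariant invariants of degree $\beta$ vanish, because $Y$ is holomorphic symplectic.

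**(C) The $I$-function of $X$** [CCIT]. For $\nu\in\mathbb Z_{\ge0}^n$ put $d_2=\sum_k k\nu_k/N$, $d_1=|\nu|-d_2$ and $k(\nu)=N\langle d_2\rangle$. Define
$$I(y)=z\sum_\nu\frac{y^\nu}{\nu!\,z^{|\nu|}}\prod_{i=1,2}\ \prod_{\substack{0\le\theta<d_i\\ \langle\theta\rangle=\langle d_i\rangle}}(-\alpha_i-\theta z)\;\mathbf 1_{k(\nu)} .$$
Then $I(y)=J^X(x(y))$, where $x(y)=\sum_k y_k\mathbf 1_k+O(y^2)$ is the $z^0$-coefficient of $I$.

**(D) Mumford's relation** [BGP, Prop. 3.2]. On $\overline M_{g,M}(B\mathbb Z_N)$, let $E_\pm$ be the bundle with fibre $H^1(C,f^*\mathcal O_{\pm1})$ at a map $f:C\to B\mathbb Z_N$. The rational Chern classes of $E_+\oplus E_-^\vee$ vanish in positive degree. In particular $\lambda_g^2=0$ for $g\geq1$.

**(E) Tautological classes** [FP, Prop. 2]. Let $\ell\ge1$. Every tautological class on $\overline M_{g,\ell}$ of degree at least $\max(g,1)$ is a sum of push-forwards of tautological classes under the gluing maps of boundary divisors. The cited proposition states this for monomials in $\psi$ and $\kappa$ classes; the other additive generators of the tautological ring are already such push-forwards. The $\psi$ and $\lambda$ classes are tautological.

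## 3. Genus zero

By the first identity in (2), we may set the coordinates along $\mathbf 1$ to zero on both sides. Write $t=\sum_ls_l\epsilon_l$, so that $t_j=s_j-s_{j+1}$. A function of $t$ is then a function of $s\in\mathbb C^N$ that is invariant under simultaneous translation of the $s_l$. Put $\partial_l=\partial/\partial s_l$.

### 3.1 The differential equation

Let $l<m$. By (1), the cup product $(\epsilon_l-\alpha_1)(\epsilon_m+\alpha_2)$ vanishes at every fixed point, so it is zero.

Among the curve classes in (B), only the multiples of $C_l+\dots+C_{m-1}$ pair nontrivially with both $\epsilon_l$ and $\epsilon_m$. This curve has class $\epsilon_m-\epsilon_l$. Its pairings with $\epsilon_l$, $\epsilon_m$ and $t$ are $1$, $-1$ and $s_l-s_m$. Summing over its multiples gives
$$(\epsilon_l-\alpha_1)\star(\epsilon_m+\alpha_2)=\frac{h}{e^{s_m-s_l}-1}(\epsilon_m-\epsilon_l).\tag{5}$$
Since $\sum\epsilon_l=0$, these relations determine $\star$. By (2), each component $J_r=J^Y|_{p_r}$ solves
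$$(\partial_l-a)(\partial_m+b)\Phi=\frac{c}{e^{s_m-s_l}-1}(\partial_m-\partial_l)\Phi\qquad(l<m).\tag{6}$$

We need two elementary facts about this system.

*Convergence and dependence on $(a,b)$.* In first-order form the system is $q_j\partial_{q_j}S_Y=S_Y\circ(\phi_j\star)/z$. In the basis $\mathbf 1,\phi_1/z,\dots,\phi_n/z$, the matrix of $(\phi_j\star)/z$ is polynomial in $(a,b)$. It is holomorphic on the unit polydisc and near $q=(\omega,\dots,\omega)$. At $q=0$ its eigenvalues differ by $0$ or $\pm\mu_j$.

By the Frobenius method, the series $J_r/z$ therefore converges on $\mathcal R$ and extends to a neighbourhood of $t^\circ$. It is meromorphic in $(a,b)\in\mathbb C^2$, with poles only on the lines $\mu_j\in\mathbb Z\setminus\{0\}$. In particular it is holomorphic at $z=\infty$.

*The $J_r$ form a basis of solutions.* For functions of $t$ we have $\sum\partial_l=0$, so (6) determines all second derivatives. A solution is thus determined by its 1-jet at one point, which consists of $N$ numbers. The 1-jets of the $J_r$ are the rows of the invertible matrix $S_Y$. So for generic $(a,b)$ the $J_r$ form a basis.

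### 3.2 One integral

For $\operatorname{Re}a,\operatorname{Re}b>0$ define
$$F(s)=\Gamma(c)\int_{-\infty}^\infty\prod_{l=1}^Nf(v+s_l)\,dv,\qquad f(v)=\frac{e^{av}}{(1+e^v)^c}=\frac{e^{-bv}}{(1+e^{-v})^c}.$$
The integrand decays exponentially, so $F$ is holomorphic for $|\operatorname{Im}s_l|<\pi$. It is translation invariant. Hence it defines a holomorphic function of $t$ on the convex domain
$$D=\{|\operatorname{Im}(s_l-s_m)|<2\pi\ \text{ for all }l,m\}.$$

The point $t^\circ$ is represented by $s^\circ_l=\pi\mathrm i(N+1-2l)/N$, so it lies in $D$. If $s$ represents $t$, then $t-2\pi\mathrm i\phi_j$ is represented by
$$s'_l=s_l+\frac{2\pi\mathrm ij}N-\begin{cases}2\pi\mathrm i&l\le j,\\0&l>j.\end{cases}\tag{7}$$
For $s=s^\circ$ this is a cyclic permutation of $s^\circ$. So all $N$ functions $F(t-2\pi\mathrm i\phi_j)$, $0\le j\le n$, are defined near $t^\circ$. We evaluate them in two ways.

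**Lemma 3.** *Near $t^\circ$ we have $F(t-2\pi\mathrm i\phi_j)=z\,\big(\overline{\Psi}{}^Y_j,J^Y(t)\big)$.*

*Proof.* We first check that $F$ solves (6). Let $G$ be the integrand and put $\rho_l=e^{v+s_l}/(1+e^{v+s_l})$. Then $\partial_lG=(a-c\rho_l)G$, so
$$(\partial_l-a)(\partial_m+b)G=-c^2\rho_l(1-\rho_m)G,\qquad(\partial_m-\partial_l)G=c(\rho_l-\rho_m)G .$$
Since $\rho_l-\rho_m=\rho_l(1-\rho_m)(1-e^{s_m-s_l})$, the integrand itself solves (6). Therefore
$$F=\sum_rK_r(a,b)\,J_r/z\qquad\text{on }D\cap\mathcal R .$$
By Cramer's rule applied to 1-jets, the $K_r$ are meromorphic on $\{\operatorname{Re}a,\operatorname{Re}b>0\}$.

To find $K_r$, we choose $(a,b)$ so that the $r$-th term dominates. Take generic real $a,b>0$ with $r-1<Nb/c<r$. Since $\mu_j=jc-Nb$, we have $\mu_j<0$ for $j<r$ and $\mu_j>0$ for $j\ge r$. Set $s_l=(l-r)T$ and let $T\to+\infty$. Then $t_j=-T$, and
$$(t|_{p_{j+1}}-t|_{p_j})/z=-T\mu_j .$$
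So $t|_{p_r}/z$ exceeds each of the other exponents by a positive multiple of $T$. By (3),
$$K_r=\lim_{T\to\infty}e^{-t|_{p_r}/z}F .$$

By (1), $t|_{p_r}/z=a\sum_{l<r}s_l-b\sum_{l>r}s_l$. Use the first expression for $f$ when $l\le r$ and the second when $l>r$. The denominators with $l\ne r$ decrease to $1$. Monotone convergence and the Beta integral give
$$K_r=\Gamma(c)\int_{-\infty}^\infty\frac{e^{\mu_rv}\,dv}{(1+e^v)^c}=\Gamma(\mu_r)\Gamma(-\mu_{r-1}).$$
This holds on a nonempty open subset of $\mathbb R^2$. Both sides are meromorphic, so it holds identically.

Since $(P_r,P_r)=-1/(z^2\mu_{r-1}\mu_r)$, we have shown that
$$F=z\,(\overline\Gamma_Y\mathbf 1,J^Y)\qquad\text{on }D\cap\mathcal R .$$
By (3), $J^Y(t-2\pi\mathrm i\phi_j)=e^{-2\pi\mathrm i\phi_j/z}J^Y(t)$. This proves the lemma for $t\in\mathcal R$ near $t^\circ$, and hence on a full neighbourhood of $t^\circ$. ∎

For $s$ near $s^\circ$, normalize $\sum s_l=0$ and define $y_1,\dots,y_n$ by
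$$\prod_{l=1}^N(1+e^{s_l}u)=u^N+y_1u^{N-1}+\dots+y_nu+1 .$$
Thus $y_k$ is the $k$-th elementary symmetric function of the $e^{-s_l}$. Since $e^{-s^\circ_l}=-\omega^{l-1/2}$, we have $y=0$ at $s^\circ$. Newton's identities read $\sum_le^{-ks_l}=(-1)^{k-1}ky_k+O(y^2)$, so at $s^\circ$
$$dy_k=\sum_l\omega^{k(l-1/2)}ds_l .$$
Hence the $y_k$ are local coordinates at $t^\circ$, and
$$\partial t/\partial y_k\big|_{y=0}=A\mathbf 1_k.\tag{8}$$

**Lemma 4.** *Near $t^\circ$ we have $F(t-2\pi\mathrm i\phi_j)=z\,\big(\overline\Psi{}^X_j,I(y)\big)$.*

*Proof.* The shift (7) preserves $\sum s_l=0$ and multiplies each $e^{s_l}$ by $\omega^j$. With $u=e^v$, this gives
$$F(t-2\pi\mathrm i\phi_j)=\Gamma(c)\int_0^\infty u^{Na}\Big(1+u^N+\sum_{k=1}^n\omega^{-jk}y_ku^{N-k}\Big)^{-c}\frac{du}u .$$
Expand in $y$. For small $y$ we may integrate term by term, because $u^{N-k}\le1+u^N$. Each term is a Beta integral:
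$$\Gamma(c+|\nu|)\int_0^\infty\frac{u^{N(a+d_1)}}{(1+u^N)^{c+|\nu|}}\frac{du}u=\frac1N\Gamma(a+d_1)\Gamma(b+d_2).$$
Therefore
$$F(t-2\pi\mathrm i\phi_j)=\frac1N\sum_\nu\omega^{-jk(\nu)}\frac{(-y)^\nu}{\nu!}\Gamma(a+d_1)\Gamma(b+d_2).\tag{9}$$

On the other hand, writing the products in (C) as ratios of Gamma functions gives
$$I(y)=z\sum_\nu\frac{(-y)^\nu}{\nu!}\,\frac{\Gamma(a+d_1)\Gamma(b+d_2)}{\Gamma(a+\langle d_1\rangle)\Gamma(b+\langle d_2\rangle)}\,\frac{\mathbf 1_{k(\nu)}}{(-z)^{\operatorname{age}(k(\nu))}} .$$
The definitions in §2.1 give
$$(\overline\Psi{}_j^X,\mathbf 1_k)=\frac{\omega^{-jk}(-z)^{\operatorname{age}(k)}}{Nz^2}\,\Gamma\big(a+\langle-\tfrac kN\rangle\big)\,\Gamma\big(b+\langle\tfrac kN\rangle\big).$$
For $k=k(\nu)$ we have $\langle d_1\rangle=\langle-k/N\rangle$ and $\langle d_2\rangle=\langle k/N\rangle$. So $z(\overline\Psi{}^X_j,I)$ equals the right side of (9). ∎

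### 3.3 The genus-zero correspondence

The $\overline\Psi{}_j^X$ form a basis, and $\overline\Psi{}^Y_j=\overline{\mathbb U}\,\overline\Psi{}^X_j$. So Lemmas 3 and 4 say that
$$\overline{\mathbb U}^{\,*}J^Y(t)=I(y).\tag{10}$$
Each Taylor coefficient in $y$ is meromorphic in the parameters. We may therefore drop the condition $\operatorname{Re}a,\operatorname{Re}b>0$ and expand at $z=\infty$.

Put $W=S_Y(t^\circ,z)A$. Take the value and the first derivatives of (10) at $y=0$. Using (8) and $J^Y=zS_Y\mathbf 1$, we get $\overline{\mathbb U}^{\,*}W=\mathrm{id}$. Since $A$ is an isometry, (2) also gives $\overline W^{\,*}W=\mathrm{id}$. Hence
$$\mathbb U=W=S_Y(t^\circ,z)A .$$
This proves $\mathbb U=A+O(z^{-1})$ and $\overline{\mathbb U}^{\,*}\mathbb U=\mathrm{id}$.

Now (10) and (C) give $J^Y(t)=\mathbb UJ^X(x(y))$. Note that $z\mathbb U\mathbf 1=J^Y(t^\circ)=z\mathbf 1+t^\circ+O(z^{-1})$. Comparing coefficients of $z^0$ therefore gives $t=t^\circ+Ax(y)$. Thus
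$$J^Y(t^\circ+Ax)=\mathbb UJ^X(x),$$
which is the case $(g,\ell)=(0,1)$ of Theorem 1. Differentiating once, and then again using (2), gives
$$S_Y(t^\circ+Ax)\,A=\mathbb U\,S_X(x),\qquad Av\star_{t^\circ+Ax}Aw=A(v\star_xw).\tag{11}$$

## 4. All genera

Let $\ell\ge1$ and $2g-2+\ell>0$, and let $\xi$ be a tautological class on $\overline M_{g,\ell}$. For the *surface* $Z$, write
$$\langle\!\langle v_1,\dots,v_\ell\mid\xi\rangle\!\rangle^Z_g(\tau)$$
for the double bracket with the pull-back of $\xi$ inserted. Degrees below are complex degrees.

**Lemma 5.** *If $g\ge1$ and $\deg\xi\le g-1$, then for both $Z=X$ and $Z=Y$,*
$$\langle\!\langle v_1,\dots,v_\ell\mid\xi\rangle\!\rangle_g^Z=\begin{cases}h\,(v_1,\mathbf 1)\displaystyle\int_{\overline M_{g,1}}\xi\,\lambda_g\lambda_{g-1}&\ell=1,\\[2mm]0&\ell>1.\end{cases}$$

*Proof.* Consider a term with $M\ge\ell$ markings in total. By linearity, assume that every insertion is one of $\mathbf 1$, $\phi_j$, $\mathbf 1_k$.

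*Maps to $Y$ of nonzero degree.* The moduli space is proper, of virtual dimension $g-1+M$. The integrand has degree at most $g-1+M$. So the invariant is a polynomial in $\alpha_1,\alpha_2$ of degree at most $0$. It equals its non-equivariant value, which is $0$ by (B).

In the two remaining cases, localization leaves an integral over a smooth proper stack of dimension $3g-3+M$. The insertions restrict to scalars there. The Euler class of the obstruction bundle must therefore supply a class of non-equivariant degree
$$3g-3+M-\deg\xi\ \ge\ 2g-2+M\ >\ 0.\tag{12}$$

*Maps to $X$ whose $\mathbb Z_N$-cover is nontrivial.* The characters $\omega^{\pm1}$ are faithful, so $H^0(C,f^*\mathcal O_{\pm1})=0$. By Riemann–Roch, the obstruction bundle $E_+\oplus E_-$ has rank $2g-2+M'$, where $M'\le M$ is the number of twisted markings. By (12), only its top Chern class can contribute, and only in positive degree. Up to sign, this is the top Chern class of $E_+\oplus E_-^\vee$, which vanishes by (D).

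*Constant maps to $Y$, and maps to $X$ with trivial cover.* The moduli space is $\overline M_{g,M}\times Z$. The obstruction bundle is $\mathbb E^\vee\boxtimes T_Z$, where $\mathbb E$ is the Hodge bundle. The part of its Euler class of degree at least $2g-1$ on $\overline M_{g,M}$ is
$$\lambda_g^2-\lambda_g\lambda_{g-1}c_1(T_Z)=h\,\lambda_g\lambda_{g-1}.$$
By (12) this contributes only when $M=1$, and then it gives the stated value. ∎

Let $\mathcal Q$ be the $\mathbb C(\alpha_1,\alpha_2)$-algebra generated by the functions $(e^{s_m-s_l}-1)^{-1}$ for $l<m$. It is closed under differentiation. Its elements are holomorphic on the unit polydisc in $q$ and near $t^\circ$.

**Proposition 6.** *For every tautological $\xi$ and all $v_i\in H_X$, the series $\langle\!\langle Av_1,\dots,Av_\ell\mid\xi\rangle\!\rangle^Y_g$ lies in $\mathcal Q$, and*
$$\langle\!\langle Av_1,\dots,Av_\ell\mid\xi\rangle\!\rangle_g^Y(t^\circ+Ax)=\langle\!\langle v_1,\dots,v_\ell\mid\xi\rangle\!\rangle^X_g(x).$$

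*Proof.* We use induction on $3g-3+\ell$. By (E) and linearity, there are three cases.

1. *$g=0$ and $\xi=1$.* The brackets are derivatives of the structure constants $(v_1\star v_2,v_3)$. The claim follows from (5) and (11).

2. *$g\ge1$ and $\deg\xi\le g-1$.* By Lemma 5, the two sides are the same constant, since $A$ is an isometry fixing $\mathbf 1$.

3. *$\xi$ is the push-forward of a tautological class under a gluing map.* The splitting axiom expresses each side through brackets on one or two moduli spaces of smaller dimension, contracted with the inverse pairing. Each of these spaces has at least one marking. The brackets lie in $\mathcal Q$ and agree by induction. The contractions agree because $A$ is an isometry. ∎

*End of the proof of Theorem 1.* The case $(0,1)$ was proved in §3.3. The case $(0,2)$ follows from (4) and (11), because $A\otimes A$ carries the tensor $\sum\gamma\otimes\gamma^\vee$ of $\mathcal X$ to that of $\mathcal Y$.

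Now let $2g-2+\ell>0$. The invariants of $Z\times\mathbb C$ are those of $Z$ with the extra factor
$$\Lambda=h^{-1}\big(h^g-\lambda_1h^{g-1}+\dots+(-1)^g\lambda_g\big),$$
which is pulled back from $\overline M_{g,\ell}$. Apply Proposition 6 to the coefficients of $\xi=\Lambda/\prod_i(z_i-\psi_i)$. This gives
$$J^{\mathcal Y,\rm anc}_{g,\ell}(t^\circ+Ax)=A^{\otimes\ell}J^{\mathcal X,\rm anc}_{g,\ell}(x).$$

The coefficients of $S_Y$ and of $J^{\mathcal Y,\rm anc}_{g,\ell}$ converge on $\mathcal R$ and extend near $t^\circ$. By (4), so do those of $J^{\mathcal Y}_{g,\ell}$. At $t=t^\circ+Ax$, equations (4) and (11) give
$$J^{\mathcal Y}_{g,\ell}=(S_YA)^{\otimes\ell}J_{g,\ell}^{\mathcal X,\rm anc}=(\mathbb US_X)^{\otimes\ell}J^{\mathcal X,\rm anc}_{g,\ell}=\mathbb U^{\otimes\ell}J^{\mathcal X}_{g,\ell}.$$
This proves Theorem 1, and with it Theorem 2. ∎
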